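\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\capa}{\operatorname{Cap}}

\title{The sharp integrability index of the Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subsetneq\C^n$ be a pseudoconvex domain with hyperconvexity index $\alpha$. We show that $K_\Omega(\cdot,w)\in L^p(\Omega)$ for $2\le p<2+\frac{\alpha}{n-\alpha}$, and that this threshold is optimal for every $n\ge1$ and every $0\le\alpha\le1$. It replaces the threshold $2+\frac{2\alpha}{2n-\alpha}$ of B.-Y.~Chen. On bounded domains we also estimate the $L^p$ norm uniformly in $w$, with the optimal exponent. The main tool is a weighted $L^2$ estimate for the Bergman projection, whose weight is a power of the quotient of two negative plurisubharmonic functions.
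\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subsetneq\C^n$ be a domain with boundary distance $\delta$, and write $PSH^-(\Omega)$ for its negative plurisubharmonic (psh) functions. The {\it hyperconvexity index}, introduced by Chen \cite{Chen17}, is
$$
\alpha(\Omega):=\sup\{\alpha\ge0:\ -\rho\le C\delta^\alpha\ \text{for some }\rho\in PSH^-(\Omega)\cap C(\Omega),\ C>0\}.
$$
Hopf's lemma on an inscribed ball gives $\alpha(\Omega)\le1$. A bounded domain with $\alpha(\Omega)>0$ is hyperconvex. The index is positive for bounded pseudoconvex Lipschitz domains \cite{Harrington}, and also for many domains with fractal boundary (see \cite{Chen17}).

Let $K_\Omega(z,w)$ be the Bergman kernel and $P_\Omega$ the Bergman projection. We put $K_\Omega(w)=K_\Omega(w,w)$ and, when this is positive, $k_w=K_\Omega(\cdot,w)/\sqrt{K_\Omega(w)}$. The {\it integrability index} is
$$
\beta(\Omega):=\sup\{p\ge2:\ K_\Omega(\cdot,w)\in L^p(\Omega)\ \text{for all }w\in\Omega\}.
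$$
If $\Omega$ is bounded and hyperconvex, we fix a closed ball $\overline B\subset\Omega$ and set
$$
\varrho:=\sup\{u\in PSH^-(\Omega):u|_{\overline B}\le-1\},\qquad \Lambda:=1+|\log|\varrho||,
$$
as well as $\mu:=|\varrho|/\Lambda$ and $\nu:=|\varrho|\Lambda^n$. The function $\varrho$ is continuous and psh, and $|\varrho|\le C_\alpha\delta^\alpha$ for $0<\alpha<\alpha(\Omega)$.

The main theorem of \cite{Chen17} says that every pseudoconvex domain satisfies
\begin{equation}\label{eq:Chen}
\beta(\Omega)\ge2+\frac{2\alpha(\Omega)}{2n-\alpha(\Omega)}.
\end{equation}
It also gives $\int_\Omega|k_w|^p\le C\mu(w)^{-(p-2)n/\alpha}$ for $p\ge 2$ below this threshold, if $\Omega$ is bounded and $0<\alpha<\alpha(\Omega)$. Chen-Xiong \cite{CX22} extended (\ref{eq:Chen}) to the $p$-Bergman kernel, and Chen-Zheng \cite{CZ} found a logarithmic analogue. The same threshold, with the Diederich-Fornaess index in place of $\alpha(\Omega)$, occurs in the mapping theorem of \cite{Thuc}. We know of no improvement of (\ref{eq:Chen}) for general pseudoconvex domains when $n\ge2$.

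For $n=1$, Chen used Schiffer's formula to get the better bound $2+\frac{\alpha(\Omega)}{1-\alpha(\Omega)}$, and he gave unbounded domains attaining it for $\alpha(\Omega)=0$ and $\alpha(\Omega)=1/2$. This leads to

\begin{problem}
Given $n$ and $\alpha(\Omega)$, how small can $\beta(\Omega)$ be?
\end{problem}

The next two theorems give the complete answer.

\begin{theorem}\label{th:Main}
Every pseudoconvex domain $\Omega\subsetneq\C^n$ satisfies
\begin{equation}\label{eq:Main}
\beta(\Omega)\ge2+\frac{\alpha(\Omega)}{n-\alpha(\Omega)},
\end{equation}
where the right side is $\infty$ if $n=\alpha(\Omega)=1$. If moreover $\Omega$ is bounded, $0<\alpha<\alpha(\Omega)$ and $2\le p<2+\frac{\alpha(\Omega)}{n-\alpha(\Omega)}$, then there is a constant $C$ such that
\begin{equation}\label{eq:Uniform}
\int_\Omega|k_w|^p\le C|\varrho(w)|^{-\frac{(p-2)n}{\alpha}},\qquad w\in\Omega.
\end{equation}
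\end{theorem}

\begin{theorem}\label{th:Sharp}
For every $n\ge1$ and $0\le\alpha_0\le1$ there is a bounded hyperconvex domain $\Omega\subset\C^n$ with
$$
\alpha(\Omega)=\alpha_0,\qquad\beta(\Omega)=2+\frac{\alpha_0}{n-\alpha_0}.
$$
If $\alpha_0>0$, then $(\ref{eq:Uniform})$ fails on this domain for every $p>2$ and every $\alpha>\alpha_0$.
\end{theorem}

\begin{remark}
For $n\ge2$, the largest possible index $\alpha(\Omega)=1$ guarantees only $\beta(\Omega)\ge2+\frac1{n-1}$. The case $n=1$, $\alpha_0=0$ gives a bounded planar domain with $\beta(\Omega)=2$, as asked for in Problem 2 of\/ \cite{Chen17}.
\end{remark}

Theorem \ref{th:Main} rests on the following estimate.

\begin{theorem}\label{th:Weighted}
Let $\Omega\subset\C^n$ be a pseudoconvex domain, let $u,v\in PSH^-(\Omega)$ and $0<r<1$. Then for all $f\in L^2(\Omega)$,
\begin{equation}\label{eq:Weighted}
\int_\Omega|P_\Omega f|^2\left(\frac vu\right)^r\le\frac1{(1-r)^2}\int_\Omega|f|^2\left(\frac vu\right)^r.
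\end{equation}
\end{theorem}

When $u$ or $v$ is constant, this boundedness is due to Berndtsson-Charpentier \cite{BC} (see also \cite{Berndtsson}). Interpolation between those two cases reaches only $r<1/2$, and we need $r$ close to $1$. The form of the weight is suggested by Jones' factorization of $A_2$ weights \cite{Jones}, and by the construction of Hardy weights from two positive supersolutions \cite{DFP}.

To see where the gain comes from, suppose $|\rho|\le C\delta^\alpha$, fix $w$, and ignore arbitrarily small losses in the exponents. By \cite{Chen17}, the Whitney cubes of side $\ell$ together carry $|K_\Omega(\cdot,w)|^2$-mass at most $x=\ell^\alpha$. The bound (\ref{eq:Chen}) allows all of this mass to lie in one cube. We take $u=\rho$ and let $v$ be the relative extremal function of $N$ such cubes. An inequality of B{\l}ocki \cite{Blocki93} then shows that these cubes carry mass at most $x(Nx)^{1/n}$. This forces enough spreading to give (\ref{eq:Main}). B{\l}ocki's inequality was used in a related way to estimate the pluricomplex Green function in \cite{Blocki05}, \cite{Chen17}, and recently to estimate capacities of its sublevel sets by Chen-Xiong \cite{CX26}.

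We record two consequences. Here $A^p(\Omega)$ is the space of $L^p$ holomorphic functions.

\begin{corollary}\label{cor:Density}
If $\Omega\subsetneq\C^n$ is pseudoconvex and $2\le p<2+\frac{\alpha(\Omega)}{n-\alpha(\Omega)}$, then $A^p(\Omega)\cap A^2(\Omega)$ is dense in $A^2(\Omega)$.
\end{corollary}

\begin{corollary}\label{cor:Off}
Let $\Omega\subset\C^n$ be bounded with $\alpha(\Omega)>0$. For every $0<\sigma<1+\frac1n$ there is a constant $C$ such that
$$
\frac{|K_\Omega(z,w)|^2}{K_\Omega(z)K_\Omega(w)}\le C\Lambda(w)\left(\frac{\nu(z)}{\mu(w)}\right)^\sigma,\qquad z,w\in\Omega.
$$
\end{corollary}

Theorem 1.7 of \cite{Chen17} is this estimate for $\sigma<1$, without the logarithmic factor $\Lambda(w)$. For $n=1$ the unit disc shows that $\sigma$ cannot exceed $2$. We leave open the following

\begin{problem}
Is the threshold $1+\frac1n$ in Corollary \ref{cor:Off} optimal for $n\ge2$?
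\end{problem}

\section{A weighted $L^2$ estimate of the Bergman projection}

We use the twisted Kohn-Morrey-H\"ormander inequality. For a function $\varphi$ we write $\varphi_j=\partial\varphi/\partial z_j$ and $\varphi_{j\bar k}=\partial^2\varphi/\partial z_j\partial\bar z_k$. The adjoint of $\db$ with respect to the weight $e^{-\varphi}$ is denoted by $\db^*_\varphi$.

\begin{theorem}[cf. \cite{Straube}, Chapter 2, or \cite{MV}]\label{th:Twist}
Let $G\subset\C^n$ be a smoothly bounded pseudoconvex domain, and let $\tau>0$ and $\varphi$ be real functions in $C^\infty(\overline G)$. If $\eta=\sum\eta_jd\bar z_j$ is a $\db$-closed form in the domain of $\db^*_\varphi$, then
\begin{align*}
\int_G\tau|\db^*_\varphi\eta|^2e^{-\varphi}\ \ge\ &\int_G\sum_{j,k}(\tau\varphi_{j\bar k}-\tau_{j\bar k})\eta_j\bar\eta_ke^{-\varphi}\\
&+2\operatorname{Re}\int_G\Big(\sum_j\tau_j\eta_j\Big)\overline{\db^*_\varphi\eta}\,e^{-\varphi}.
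\end{align*}
\end{theorem}

The inequality is usually stated for forms smooth up to the boundary, with $\int_G\tau|\db\eta|^2e^{-\varphi}$ added on the left. The version above follows because such forms are dense in the graph norm \cite{Hormander}.

\begin{proof}[Proof of Theorem \ref{th:Weighted}]
We first work on a smoothly bounded pseudoconvex domain $G$, with $u,v$ smooth and negative on $\overline G$. Set
$$
\varphi=-r\log(-u),\qquad\psi=-r\log(-v),\qquad W=e^{\varphi-\psi}=(v/u)^r.
$$
Then
\begin{equation}\label{eq:Self}
r\,i\partial\db\varphi\ge i\partial\varphi\wedge\db\varphi,\qquad r\,i\partial\db\psi\ge i\partial\psi\wedge\db\psi.
\end{equation}
In this proof, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(G,W)$.

Put $F=P_Gf$ and $h=f-F$. The function $e^\varphi h$ is orthogonal to the holomorphic functions in $L^2(G,e^{-\varphi})$. Since $\db$ has closed range \cite{Hormander}, we can write $e^\varphi h=\db^*_\varphi\eta$. We choose $\eta$ orthogonal to the kernel of $\db^*_\varphi$, so that $\db\eta=0$. Define
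$$
X=e^{-\varphi}\sum\psi_j\eta_j,\qquad Y=e^{-\varphi}\sum\varphi_j\eta_j.
$$
Apply Theorem \ref{th:Twist} with $\tau=e^{-\psi}$. Here $\tau_j=-\tau\psi_j$ and
$$
\tau\varphi_{j\bar k}-\tau_{j\bar k}=\tau(\varphi_{j\bar k}+\psi_{j\bar k}-\psi_j\overline{\psi_k}).
$$
With (\ref{eq:Self}) we get
$$
\|h\|^2\ge r^{-1}(\|X\|^2+\|Y\|^2)-\|X\|^2-2\operatorname{Re}(X,h),
$$
that is,
\begin{equation}\label{eq:First}
\|X\|^2+\|Y\|^2\le r\|h+X\|^2.
\end{equation}
Since $F$ is holomorphic, $\db(WF)=WF\,\db(\varphi-\psi)$. Hence
\begin{equation}\label{eq:Second}
(h,F)=\int_G\db^*_\varphi\eta\cdot\overline{WF}\,e^{-\varphi}=(Y-X,F).
\end{equation}

We may assume $F\neq0$. Split each $Z\in L^2(G,W)$ as $Z'+Z''$, where $Z'\in\C F$ and $(Z'',F)=0$. By (\ref{eq:Second}) and $h=f-F$,
$$
(h+X)'=Y',\qquad(h+X)''=f''+X'',\qquad F=f'+X'-Y'.
$$
Thus (\ref{eq:First}) gives
\begin{align*}
\|X'\|^2+\|X''\|^2+\|Y'\|^2&\le r\|Y'\|^2+r\|f''+X''\|^2\\
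&\le r\|Y'\|^2+\|X''\|^2+\frac r{1-r}\|f''\|^2.
\end{align*}
So $\|X'\|^2+(1-r)\|Y'\|^2\le\frac r{1-r}\|f''\|^2$. By the Cauchy-Schwarz inequality,
$$
\|X'-Y'\|^2\le\Big(1+\frac1{1-r}\Big)\frac r{1-r}\|f''\|^2=\Big(\frac1{(1-r)^2}-1\Big)\|f''\|^2.
$$
A second application yields
$$
\|F\|^2\le(\|f'\|+\|X'-Y'\|)^2\le\frac{\|f'\|^2+\|f''\|^2}{(1-r)^2}=\frac{\|f\|^2}{(1-r)^2}.
$$

Now consider the general case. We may assume that the right side of (\ref{eq:Weighted}) is finite. Let $G\subset\subset\Omega$ be smoothly bounded and pseudoconvex. Smoothing by convolution and bounded convergence give the estimate on $G$ for $u_N=\max\{u,-N\}$ and $v_N=\max\{v,-N\}$. Since $v_N/u_N\le\max\{1,v/u\}$, we may let $N\to\infty$, using Fatou's lemma on the left and dominated convergence on the right.

Finally let $G\uparrow\Omega$. The functions $P_Gf$, extended by zero, are bounded in $L^2(\Omega)$. Any weak limit $F$ is holomorphic and satisfies $f-F\perp A^2(\Omega)$. Hence $P_Gf\to P_\Omega f$ weakly, and therefore pointwise. Fatou's lemma completes the proof.
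\end{proof}

\section{$L^2$ estimates of the Bergman kernel in terms of capacity}

For a compact subset $E$ of an open set $G$, the Bedford-Taylor capacity is
$$
\capa(E,G)=\sup\Big\{\int_E(dd^cu)^n:\ u\in PSH(G),\ -1\le u\le0\Big\}.
$$
It decreases as $G$ grows. We set $\capa(E):=\inf\{\capa(E,G):E\subset G\subset\subset\Omega\}$. Throughout this section, $\Omega$ is pseudoconvex and $E$ is a compact subset of $\Omega$ with nonempty interior.

\begin{proposition}\label{prop:Fixed}
Suppose $\rho\in PSH^-(\Omega)\cap C(\Omega)$ satisfies $|\rho|\le C_0\delta^\alpha$ with $\alpha>0$. Let $w\in\Omega$ and $0<r<1$. There is a constant $C$, independent of $E$, such that
$$
\int_E|K_\Omega(\cdot,w)|^2\le Cx^r\min\{1,x\capa(E)\}^{r/n},\qquad x:=\sup_E|\rho|.
$$
\end{proposition}

\begin{proposition}\label{prop:Uniform}
Let $\Omega$ be bounded with $\alpha(\Omega)>0$, and let $0<r<1$. There is a constant $C$, independent of $E$ and of $w\in\Omega$, such that
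$$
\int_E|k_w|^2\le C\Lambda(w)\,x^r\min\{1,x\capa(E)\}^{r/n},\qquad x:=\frac{\sup_E|\varrho|}{\mu(w)}.
$$
\end{proposition}

Both proofs use the following inequality.

\begin{theorem}[cf. \cite{Blocki93}]\label{th:Blocki}
Let $v,\psi$ be bounded nonpositive psh functions on a bounded domain $G\subset\C^n$, with $v\to0$ at $\partial G$. Then
$$
\int_G|v|^n(dd^c\psi)^n\le n!\,\|\psi\|_\infty^{n-1}\int_G|\psi|(dd^cv)^n.
$$
\end{theorem}

\begin{lemma}\label{lm:Extremal}
There is $v_E\in PSH^-(\Omega)$ with $v_E\ge-1$ and $v_E=-1$ a.e.\ on $E$, such that every bounded $\psi\in PSH^-(\Omega)$ satisfies
$$
\int_\Omega|v_E|^n(dd^c\psi)^n\le n!\,\|\psi\|_\infty^{n-1}\capa(E)\sup_E|\psi|.
$$
\end{lemma}

\begin{proof}
Exhaust $\Omega$ by an increasing sequence of strongly pseudoconvex domains $G_j\supset E$. Let $v_j$ be the regularized relative extremal function of $E$ in $G_j$. By \cite{BT}, $v_j$ is psh, $-1\le v_j<0$, $v_j=-1$ a.e.\ on $E$, and $v_j\to0$ at $\partial G_j$. Moreover $(dd^cv_j)^n$ is supported on $E$ and has mass $\capa(E,G_j)$. Theorem \ref{th:Blocki} gives
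$$
\int_{G_j}|v_j|^n(dd^c\psi)^n\le n!\,\|\psi\|_\infty^{n-1}\capa(E,G_j)\sup_E|\psi|.
$$
The sequence $v_j$ decreases. Its limit $v_E$ has the required properties, by monotone convergence.
\end{proof}

The next lemma allows us to treat unbounded domains, where $|z|^2$ cannot be used directly.

\begin{lemma}\label{lm:Strict}
Let $\rho$ be as in Proposition \ref{prop:Fixed}, and suppose $K_\Omega(w)>0$. There is a bounded $\psi\in PSH^-(\Omega)$ such that $|\psi|\le2|\rho|$ and $\psi-c|z|^2$ is psh near $w$ for some $c>0$.
\end{lemma}

\begin{proof}
Replacing $\rho$ by $\max\{\rho,-1\}$, we may assume that $\rho$ is bounded. Put $a=|\rho(w)|/4$ and $U=\{|\rho|>a/2\}$. Choose $h\in A^2(\Omega)$ with $h(w)=1$. On $U$ the function $\delta$ has a positive lower bound. By the mean value inequality, $h$ is bounded on $U$ and tends to $0$ at infinity in $U$. So $U\cap\{|h|\ge1/2\}$ is a bounded set.

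Take a real $\chi\in C_0^\infty(\C)$ which vanishes on the disc $\{|\cdot|\le 1/2\}$ and equals $1$ near $1$. By the product rule and the Cauchy-Schwarz inequality, there is a constant $A$ such that on $U$,
$$
i\partial\db\big(\chi(h)^2|z|^2\big)\ge\tfrac12\chi(h)^2\,i\partial\db|z|^2-A\,i\partial h\wedge\overline{\partial h}.
$$
Hence $\chi(h)^2|z|^2+A|h|^2$ is bounded and psh on $U$, and strictly psh near $w$. Let $\lambda$ be a positive multiple of it with $0\le\lambda\le a$ on $U$. Set
$$
\psi=\max\{\rho+\lambda-2a,\,2\rho\}\ \text{ on }U,\qquad\psi=2\rho\ \text{ on }\Omega\setminus U.
$$
On $\{|\rho|<a\}$ we have $\psi=2\rho$, so $\psi$ is psh on $\Omega$. Near $w$ we have $\psi=\rho+\lambda-2a$. Finally $2\rho\le\psi<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Fixed}]
We may assume $K_\Omega(w)>0$. Take $\psi$ from Lemma \ref{lm:Strict}. On a small ball $B_0\subset\subset\Omega$ centered at $w$, the measure $(dd^c\psi)^n$ dominates a positive multiple of Lebesgue measure. Lemma \ref{lm:Extremal} and $|v_E|\le1$ give
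$$
\int_{B_0}|v_E|^n\le C\min\{1,x\capa(E)\}.
$$
By the mean value property, $K_\Omega(\cdot,w)=P_\Omega f$ with $f={\bf 1}_{B_0}/|B_0|$. Theorem \ref{th:Weighted} yields
$$
\int_E|K_\Omega(\cdot,w)|^2\le x^r\int_\Omega|P_\Omega f|^2(v_E/\rho)^r\le Cx^r\int_{B_0}|v_E|^r.
$$
Now apply H\"older's inequality.
\end{proof}

To follow the dependence on $w$, we need some known facts about the pluricomplex Green function $g_\Omega$. Put $A_w=\{g_\Omega(\cdot,w)<-1\}$.

\begin{theorem}[cf. \cite{Chen17}]\label{th:Known}
Let $\Omega$ be bounded and $0<\alpha<\alpha(\Omega)$. There is a constant $C$ such that for all $z,\zeta,w\in\Omega$:
\begin{enumerate}
\item $|\varrho(\zeta)|\le2|\varrho(z)|+C|z-\zeta|^\alpha$;
\item $C^{-1}\mu(w)<|\varrho|<C\nu(w)$ on $A_w$;
\item $K_{A_w}(w)\le CK_\Omega(w)$.
\end{enumerate}
\end{theorem}

Part (1) is Lemma 2.4 of \cite{Chen17}, and part (2) combines Propositions 2.5 and 5.1 there. Part (3) goes back to \cite{Chen99} and \cite{Herbort}.

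\begin{proof}[Proof of Proposition \ref{prop:Uniform}]
Fix $0<\alpha<\alpha(\Omega)$. Put $a=c_1\mu(w)$ and $s=c_2a^{1/\alpha}$, where $c_1,c_2>0$ are small and independent of $w$. By Theorem \ref{th:Known}\,(2), $|\varrho|>4a$ on $A_w$. By Theorem \ref{th:Known}\,(1) and $|\varrho|\le C\delta^\alpha$,
\begin{equation}\label{eq:Ball}
B(\zeta,s)\subset\{z\in\Omega:|\varrho(z)|>a\},\qquad\zeta\in A_w.
\end{equation}
Write $\mathcal Mg(\zeta)$ for the average of a function $g$ over $B(\zeta,s)$. Let $f_0$ be $K_{A_w}(\cdot,w)$ extended by zero, and put $f=\mathcal Mf_0$. For $h\in A^2(\Omega)$,
$$
\int_\Omega h\bar f=\int_{A_w}(\mathcal Mh)\bar f_0=\int_{A_w}h\bar f_0=h(w),
$$
so $P_\Omega f=K_\Omega(\cdot,w)$. Also $|f|^2\le\mathcal M(|f_0|^2)$ and $\int|f_0|^2=K_{A_w}(w)\le CK_\Omega(w)$. Theorem \ref{th:Weighted} and (\ref{eq:Ball}) therefore give
\begin{equation}\label{eq:Average}
\int_E|k_w|^2\le\frac{C\sup_E|\varrho|^r}{K_\Omega(w)}\int_\Omega|f|^2(v_E/\varrho)^r\le Cx^r\sup_{A_w}\mathcal M(|v_E|^r).
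\end{equation}

Fix $\zeta\in A_w$. Put $R=2\operatorname{diam}\Omega$ and $L=2\log(R/s)$, so that $L\le C\Lambda(w)$. Define
$$
\psi(z)=\max\Big\{\log\frac{|z-\zeta|^2+s^2}{R^2},\ \frac La\varrho(z)\Big\}.
$$
Then $\psi\in PSH^-(\Omega)$, $|\psi|\le L$ and $\sup_E|\psi|\le CLx$. On $B(\zeta,s)$ the first entry is the larger one, by (\ref{eq:Ball}). So $(dd^c\psi)^n$ has density at least $c_ns^{-2n}$ there. Lemma \ref{lm:Extremal} yields
$$
\mathcal M(|v_E|^n)(\zeta)\le\min\{1,\,C\Lambda(w)^nx\capa(E)\}.
$$
Insert this into (\ref{eq:Average}) by means of H\"older's inequality.
\end{proof}

\section{$L^p$-integrability of the Bergman kernel}

Take a Whitney decomposition of $\Omega$ into closed dyadic cubes $Q$ with disjoint interiors and
$$
\operatorname{diam}Q\le\operatorname{dist}(Q,\partial\Omega)\le4\operatorname{diam}Q.
$$
Let $\ell(Q)$ be the side of $Q$, and let $Q^*\subset\subset\Omega$ be the concentric open cube of side $\frac98\ell(Q)$. On $Q^*$ the function $\delta$ is comparable to $\ell(Q)$. Hence $Q^*$ meets a bounded number of Whitney cubes, all of comparable size, and each Whitney cube meets a bounded number of the $Q^*$.

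The number $\capa(Q,Q^*)$ is finite by the Chern-Levine-Nirenberg inequality, and it depends only on $n$ by scaling. So if $E$ is a union of $N$ Whitney cubes of side $\ell$, then
\begin{equation}\label{eq:Cubes}
\capa(E)\le C_nN,\qquad\sup_E\delta\le C_n\ell.
\end{equation}

\begin{lemma}\label{lm:Sum}
Suppose that $\alpha>0$, $0<r<1$ and $p>2$ satisfy
\begin{equation}\label{eq:Exponents}
\frac rn>1-\frac2p,\qquad\alpha\Big(\frac{(1+r)p}2-1\Big)>n(p-2).
\end{equation}
Let $F\in A^2(\Omega)$ have norm at most $1$, and let $\ell_0>0$, $T\ge1$. Assume that
$$
\int_E|F|^2\le Tx^r\min\{1,Nx\}^{r/n},\qquad x=(\ell/\ell_0)^\alpha,
$$
whenever $E$ is a union of $N$ Whitney cubes of side $\ell\le\ell_0$. Then
$$
\int_\Omega|F|^p\le C_{n,\alpha,r,p}\,T^{p/2}\ell_0^{-n(p-2)}.
$$
\end{lemma}

\begin{proof}
Put $q=p/2$ and $m(Q)=\int_Q|F|^2$. The mean value inequality gives $\int_Q|F|^p\le C\ell(Q)^{-n(p-2)}(\int_{Q^*}|F|^2)^q$. Summing over $Q$, we get
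\begin{equation}\label{eq:Discrete}
\int_\Omega|F|^p\le C\sum_Q\ell(Q)^{-n(p-2)}m(Q)^q.
\end{equation}
Since $\sum m(Q)\le1$, the cubes with $\ell(Q)>\ell_0$ contribute at most $C\ell_0^{-n(p-2)}$.

Fix a dyadic $\ell\le\ell_0$, so that $x\le1$. List the nonzero masses of the cubes of side $\ell$ as $m_1\ge m_2\ge\cdots$. The assumption, applied to the first $j$ cubes, gives
$$
m_j\le Tx^rj^{-1}\min\{1,jx\}^{r/n}.
$$
The first condition in (\ref{eq:Exponents}) says that $(r/n-1)q>-1$. Therefore
$$
\sum_jm_j^q\le T^qx^{rq}\Big(x^{rq/n}\sum_{j\le1/x}j^{(r/n-1)q}+\sum_{j>1/x}j^{-q}\Big)\le CT^qx^{(1+r)q-1}.
$$
So the cubes of side $\ell$ contribute to (\ref{eq:Discrete}) at most
$$
CT^q\ell_0^{-n(p-2)}(\ell/\ell_0)^{\alpha((1+r)q-1)-n(p-2)}.
$$
The last exponent is positive by (\ref{eq:Exponents}), and we sum over dyadic $\ell\le\ell_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Main}]
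We may assume $\alpha(\Omega)>0$ and $2<p<2+\frac{\alpha(\Omega)}{n-\alpha(\Omega)}$. The upper bound on $p$ means that
$$
\alpha(\Omega)(p-1)>n(p-2).
$$
As $\alpha(\Omega)\le1$, it implies $1/n>1-2/p$. So (\ref{eq:Exponents}) holds for $(\alpha_1,r,p)$ whenever $\alpha_1<\alpha(\Omega)$ is close to $\alpha(\Omega)$ and $r<1$ is close to $1$.

Fix $w$. If $K_\Omega(w)=0$, then $K_\Omega(\cdot,w)=0$. Otherwise choose a continuous $\rho\in PSH^-(\Omega)$ with $|\rho|\le C\delta^{\alpha_1}$. By Proposition \ref{prop:Fixed} and (\ref{eq:Cubes}), Lemma \ref{lm:Sum} applies to $F=k_w$ with $\ell_0=1$ and some finite $T$. Thus $k_w\in L^p(\Omega)$, which proves (\ref{eq:Main}).

Now let $\Omega$ be bounded, and take $\alpha_1>\alpha$. By Proposition \ref{prop:Uniform} and (\ref{eq:Cubes}), Lemma \ref{lm:Sum} applies with $\ell_0=\mu(w)^{1/\alpha_1}$ and $T=C\Lambda(w)$. Hence
$$
\int_\Omega|k_w|^p\le C\Lambda(w)^{p/2}\mu(w)^{-n(p-2)/\alpha_1}\le C|\varrho(w)|^{-n(p-2)/\alpha},
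$$
since $\alpha_1>\alpha$ leaves room to absorb the logarithms.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{cor:Density}]
The functions $K_\Omega(\cdot,w)$, $w\in\Omega$, span a dense subspace of $A^2(\Omega)$. They belong to $A^p(\Omega)$ by Theorem \ref{th:Main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Off}]
Write $g=g_\Omega(\cdot,z)$ and $E=\overline{A_z}$. By Demailly \cite{Demailly}, $g$ tends to $0$ at $\partial\Omega$ and is continuous and maximal off $z$, and the mass of $(dd^c\max\{g,-1\})^n$ depends only on $n$. The relative extremal function of $\{g\le-1\}$ in $\{g<-1/2\}$ is therefore $\max\{2g+1,-1\}$, and $\capa(E)\le C_n$. By Theorem \ref{th:Known}, $\sup_E|\varrho|\le C\nu(z)$ and
$$
|k_w(z)|^2\le K_{A_z}(z)\int_{A_z}|k_w|^2\le CK_\Omega(z)\int_E|k_w|^2.
$$
Apply Proposition \ref{prop:Uniform} with $r=\sigma n/(n+1)$.
\end{proof}

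\section{Examples of domains with the smallest integrability index}

We now prove Theorem \ref{th:Sharp}. We remove rings of small discs from the unit disc $\Delta$. Over the resulting planar domain we then build a Hartogs domain whose fibers, near each removed disc, are about as small as that disc.

Let $\omega$ be a bounded continuous radial function on $\Delta$ with $\omega\ge1$. For a domain $D\subset\Delta$ containing $0$, let $K_{D,\omega}$ be the Bergman kernel for the norm $\|h\|_D^2=\int_D|h|^2\omega$. Put $F_D=K_{D,\omega}(\cdot,0)$, extended by zero outside $D$. If $0\in D'\subset D$, the reproducing property shows that $F_D$ is the orthogonal projection of $F_{D'}$ onto $A^2(D)$. In particular,
\begin{equation}\label{eq:Pythagoras}
\|F_{D'}-F_D\|_D^2=F_{D'}(0)-F_D(0).
\end{equation}

Given $0<\gamma<1$ and a large integer $M$, set
$$
\theta=(\log M)^{-2},\qquad\e=\theta^2/M,\qquad t=M^{-1/\gamma},\qquad a=1-\e.
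$$
With $a_j=ae^{2\pi ij/M}$, let
$$
H=\bigcup_{j=1}^M\{|z-a_j|\le t\},\qquad A=\bigcup_{j=1}^M\{t<|z-a_j|<2t\}.
$$
Note that $t/\e\to0$ and $M\e\to0$ as $M\to\infty$.

\begin{lemma}\label{lm:Ring}
Fix $\gamma$ and a domain $D\subset\Delta$ which contains $0$ and an annulus $\{r_0<|z|<1\}$. For all sufficiently large $M$, the domain $D'=D\setminus H$ satisfies
$$
\int_A|F_{D'}|^2\ge M^{-1}(\log M)^{-11}.
$$
\end{lemma}

\begin{proof}
All constants below are independent of $M$. Write $F=F_D$, and expand $F=\sum b_mz^m$ on the annulus. For $m\ge1$,
$$
0=\int_DF\bar z^m\omega=b_m\int_{r_0<|z|<1}|z|^{2m}\omega+O(r_0^m).
$$
So $b_m=O(mr_0^m)$, and $F$ extends holomorphically across $\partial\Delta$. Since $F\not\equiv0$, we have $\int_{\partial\Delta}|F|^2>0$.

We first bound $\|F_{D'}-F\|_D$ from below. Put $h=z^M/(z^M-a^M)$. On the disc $|z-a_j|\le2t$ we have
\begin{equation}\label{eq:Local}
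|z|^M\asymp1,\qquad|z^M-a^M|\asymp M|z-a_j|.
\end{equation}
By the minimum principle, $|z^M-a^M|\ge cMt$ outside $H$. Fix $r_1\in(r_0,1)$. Then $h=O(r_1^M)$ for $|z|\le r_1$, and $F$ is bounded for $r_1\le|z|\le1$. The substitution $\xi=z^M$ gives
\begin{equation}\label{eq:Norm}
\|hF\|_{D'}^2\le Cr_1^{2M}+\frac CM\int_{cMt\le|\xi-a^M|\le2}\frac1{|\xi-a^M|^2}\le\frac{C\log M}M.
\end{equation}
Next, we have
$$
h=-\sum_{l\ge1}(z/a)^{lM}\quad(|z|<a),\qquad h=1+\sum_{l\ge1}(a/z)^{lM}\quad(|z|>a).
$$
On the circles $|z|=s$ with $r_1\le s\le1$, the $m$-th Fourier coefficient of $|F|^2$ is $O(m^{-2})$, uniformly in $s$. Since $\omega$ is radial, it follows that
$$
\int_Dh|F|^2\omega=\int_{a<|z|<1}|F|^2\omega+O(M^{-2}).
$$
The integral on the right is at least $c\e$. By (\ref{eq:Local}), $\int_H|h||F|^2\omega=O(t)$. Both error terms are $o(\e)$. The function $hF$ lies in $A^2(D')$ and vanishes at $0$, so it is orthogonal to $F_{D'}$. Thus
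$$
c\e\le\Big|\int_{D'}h|F|^2\omega\Big|=\Big|\int_{D'}hF\,\overline{(F-F_{D'})}\,\omega\Big|\le\|hF\|_{D'}\|F_{D'}-F\|_D.
$$
With (\ref{eq:Norm}) this gives
\begin{equation}\label{eq:Lower}
\|F_{D'}-F\|_D^2\ge c\,\e^2M/\log M=c\,M^{-1}(\log M)^{-9}.
\end{equation}

For an upper bound, take a smooth $\chi:\C\to[0,1]$ which vanishes near $H$, equals $1$ outside $H\cup A$, and satisfies $|\nabla\chi|\le C/t$. The function
$$
\varphi=|z|^2+\frac{\log(|z^M-a^M|^2+M^2t^2)}{\log M}
$$
is strictly subharmonic, and it is bounded on $\Delta$ uniformly in $M$. By (\ref{eq:Local}), $\varphi_{z\bar z}\ge c/(t^2\log M)$ on $A$. H\"ormander's estimate \cite{Hormander} provides a solution of $\db u=F_{D'}\db\chi$ on $\Delta$ with
$$
\int_\Delta|u|^2\le C\log M\int_A|F_{D'}|^2.
$$
Now $\chi F_{D'}-u\in A^2(D)$, and $F$ is the point of $A^2(D)$ nearest to $F_{D'}$. Hence
$$
\|F_{D'}-F\|_D^2\le\|(1-\chi)F_{D'}+u\|_D^2\le C\log M\int_A|F_{D'}|^2.
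$$
Comparison with (\ref{eq:Lower}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Sharp}]
Define $\Phi(s)=0$ for $s\le1$ and $\Phi(s)=(s-1)e^{-1/(s-1)}$ for $s>1$. This function is smooth, convex and nondecreasing, $\Phi(3)>1$, and
\begin{equation}\label{eq:Flat}
\Phi'\le C_\kappa\Phi^{1-\kappa}\ \text{ on }[0,3],\qquad0<\kappa<1.
\end{equation}
For $z\in\Delta$ define $R(z)\in(1,3)$ by $\Phi(R(z))=1-|z|^2$. We use the weight $\omega=R^{2n-2}$.

\medskip
{\it Step 1. The base.} Choose $\gamma_k\in(0,1)$ with $\gamma_k\to\alpha_0$. We select increasing integers $M_k$ inductively. Let $\theta_k,\e_k,t_k,H_k,A_k$ be the objects attached to $(\gamma_k,M_k)$, and put $L_k=\log(1/t_k)$. Let $H_k^*$ be the union of the open discs of radius $3t_k$ concentric with those of $H_k$. Set $D_0=\Delta$ and $D_k=D_{k-1}\setminus H_k$. We take $M_k$ so large that:
\begin{enumerate}
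\item[(a)] the discs of $H_k^*$ are disjoint and lie in $\{\e_k/2<1-|z|<2\e_k\}$, and $\e_k<\e_{k-1}/4$, where $\e_0=1$;
\item[(b)] the conclusion of Lemma \ref{lm:Ring} holds for $D_k\subset D_{k-1}$;
\item[(c)] $L_k\theta_k\le2^{-k}$ and $L_1+\cdots+L_{k-1}\le L_k/k$;
\item[(d)] $F_{D_{k-1}\cap\{|z|<1-2\e_k\}}(0)\le F_{D_{k-1}}(0)+M_{k-1}^{-2}$ if $k\ge2$.
\end{enumerate}
Condition (d) can be met because Bergman kernels converge along increasing exhaustions.

The set $D=\bigcap D_k$ is a domain, and $D_k\cap\{|z|<1-2\e_{k+1}\}\subset D\subset D_k$. By (d) and (\ref{eq:Pythagoras}), $\|F_D-F_{D_k}\|_{D_k}^2\le M_k^{-2}$. With (b) we obtain
\begin{equation}\label{eq:Mass}
\int_{A_k}|F_D|^2\ge M_k^{-1-o(1)},\qquad k\to\infty.
\end{equation}

Let $\rho_0=\max\{g_D(\cdot,0),-1\}$. Since $g_D(z,0)\ge\log|z|$, we have $|\rho_0(z)|\le C(1-|z|)$. Also $g_D(\cdot,0)$ vanishes on the circles of each $\partial H_k$. So $\rho_0\to0$ at $\partial D$. We claim that
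\begin{equation}\label{eq:Base}
|\rho_0|\le C_\alpha\delta_D^\alpha,\qquad0<\alpha<\alpha_0.
\end{equation}
It suffices to consider a point $z$ whose nearest boundary point lies on some $\partial H_k$. Put $d=\delta_D(z)$, and note that $\e_k\le t_k^{\gamma_k}\le C_\alpha t_k^\alpha$. If $d\ge t_k$, then
$$
|\rho_0(z)|\le C(d+2\e_k)\le Cd^\alpha.
$$
If $d<t_k$, the maximum principle on the annulus of $A_k$ containing $z$ gives
$$
|\rho_0(z)|\le C\e_k\log(1+d/t_k)\le Ct_k^{\alpha-1}d\le Cd^\alpha.
$$
This proves (\ref{eq:Base}).

\medskip
{\it Step 2. The size of the fibers.} On $\Delta$ define
$$
f_k(z)=\frac{L_k\theta_k}{\theta_k+1-z^{M_k}},\qquad f=\sum_kf_k,\qquad S=e^{-f}.
$$
Write $y=1-|z|$. We have $\operatorname{Re}f_k>0$ and $|f_k|\le L_k$ on $\Delta$, and $|f_k|\le2L_k\theta_k\le2^{1-k}$ when $y\ge1/M_k$. So $S$ is holomorphic and $0<|S|<1$. On $H_k^*$ we have $|1-z^{M_k}|\le2M_k\e_k=2\theta_k^2$, whence $|f_k-L_k|\le2L_k\theta_k\le1$. Therefore
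\begin{equation}\label{eq:Small}
|S|\le3t_k\quad\text{on }H_k^*.
\end{equation}
If $k$ is the largest index with $M_k<1/y$, then (c) gives
$$
|f(z)|\le2+(1+1/k)L_k\le2+(1+1/k)\gamma_k^{-1}\log(1/y).
$$
If there is no such index, then $|f(z)|\le2$. Hence $|f|\le C_\alpha+\alpha^{-1}\log(1/y)$ for $0<\alpha<\alpha_0$. Since $\alpha<1$, this bound and Cauchy's estimate yield
\begin{equation}\label{eq:Growth}
|S|^{-1}+|f'|\le C_\alpha y^{-1/\alpha},\qquad0<\alpha<\alpha_0.
\end{equation}

\medskip
{\it Step 3. The domain and its hyperconvexity index.} If $n=1$, take $\Omega=D$ and $\rho=\rho_0$. If $n\ge2$, set
$$
\Omega'=\{(z,\zeta)\in\Delta\times\C^{n-1}:|\zeta|<R(z)|S(z)|\},\qquad\Omega=\Omega'\cap(D\times\C^{n-1}).
$$
The function
$$
\rho_1(z,\zeta)=|z|^2-1+\Phi(|\zeta/S(z)|)
$$
is smooth, psh and negative on $\Omega'$, and it tends to $0$ at $\partial\Omega'$. On $\Omega'$, both $|\rho_1|$ and $\Phi(|\zeta/S|)$ are at most $2y$, and $|\zeta/S|<3$.

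Let $0<\alpha<\alpha_1<\alpha_0$, and choose $\kappa\in(0,1)$ with $\kappa\le1/\alpha-1/\alpha_1$. By (\ref{eq:Flat}) and (\ref{eq:Growth}),
$$
|\nabla\rho_1|\le2+Cy^{1-\kappa}(|S|^{-1}+|f'|)\le Cy^{1-1/\alpha}\le C|\rho_1|^{1-1/\alpha}.
$$
So $|\rho_1|^{1/\alpha}$ has bounded gradient. Integrating along a segment to a nearest boundary point gives $|\rho_1|\le C\delta_{\Omega'}^\alpha$. Put $\rho=\max\{\rho_0(z),\rho_1\}$, and note that $\delta_\Omega=\min\{\delta_D(z),\delta_{\Omega'}\}$.

For every $n$, the function $\rho$ is thus a continuous negative psh exhaustion of the bounded domain $\Omega$, and $|\rho|\le C_\alpha\delta_\Omega^\alpha$ for $0<\alpha<\alpha_0$. So $\Omega$ is hyperconvex and $\alpha(\Omega)\ge\alpha_0$.

\medskip
{\it Step 4. The integrability index.} The map $(z,\zeta)\mapsto(z,\zeta/S(z))$ sends $\Omega$ biholomorphically onto $\{z\in D,\ |\zeta|<R(z)\}$. The transformation rule and the mean value property on the fibers give, for $w=(z_0,0)$,
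$$
K_\Omega((z,\zeta),w)=c_nK_{D,\omega}(z,z_0)\big(S(z)\overline{S(z_0)}\big)^{1-n}.
$$
Integrating over the fibers, we get for every measurable $V\subset D$
\begin{equation}\label{eq:Fiber}
\int_{\Omega\cap\{z\in V\}}|k_w|^p=c_{n,p}\int_V\frac{|K_{D,\omega}(\cdot,z_0)|^p}{K_{D,\omega}(z_0,z_0)^{p/2}}\,|S|^{-(n-1)(p-2)}\omega.
\end{equation}
This formula holds trivially for $n=1$.

Let $p>2$, $z_0=0$ and $V=A_k$, so that $|V|=3\pi M_kt_k^2$. By (\ref{eq:Small}), H\"older's inequality and (\ref{eq:Mass}),
\begin{align*}
\int_\Omega|k_0|^p&\ge c\,t_k^{-(n-1)(p-2)}(M_kt_k^2)^{1-p/2}M_k^{-p/2-o(1)}\\
&=c\,M_k^{\,n(p-2)/\gamma_k-(p-1)-o(1)}.
\end{align*}
If $n(p-2)>\alpha_0(p-1)$, the right side tends to infinity with $k$. Together with Theorem \ref{th:Main}, this gives
$$
2+\frac{\alpha(\Omega)}{n-\alpha(\Omega)}\le\beta(\Omega)\le2+\frac{\alpha_0}{n-\alpha_0}.
$$
Since $\alpha(\Omega)\ge\alpha_0$, both indices have the asserted values.

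\medskip
{\it Step 5. The exponent in $(\ref{eq:Uniform})$.} Let $\alpha_0>0$ and $p>2$. The relative extremal functions of any two balls are comparable, so we may center $B$ at the origin. Then $\varrho$ is invariant under rotations of $\zeta$, and plurisubharmonicity gives $|\varrho(z,\zeta)|\le|\varrho(z,0)|$.

Theorem \ref{th:Weighted}, applied to ${\bf 1}_B$ with $u=\varrho$ and $v=-1$, shows that $\int_\Omega|k_0|^2|\varrho|^{-r}<\infty$ for all $0<r<1$. By (\ref{eq:Mass}) and (\ref{eq:Fiber}), the integral of $|k_0|^2$ over $\Omega\cap\{z\in A_k\}$ is at least $M_k^{-1-o(1)}$. Hence there are points $w_k=(z_k,0)$ with $z_k\in A_k$ and
\begin{equation}\label{eq:Points}
|\varrho(w_k)|\ge M_k^{-1-o(1)}=t_k^{\alpha_0+o(1)}.
\end{equation}
Put $d_k=\delta_D(z_k)<t_k$. Comparison with the exterior of the nearest disc of $H_k$ gives
$$
K_{D,\omega}(z_k,z_k)\ge\frac{c\,t_k^2}{((t_k+d_k)^2-t_k^2)^2}\ge c\,d_k^{-2}.
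$$
Apply (\ref{eq:Fiber}) with $z_0=z_k$ and $V=\{|z-z_k|<d_k\}\subset H_k^*$. By (\ref{eq:Small}) and the mean value inequality,
$$
\int_\Omega|k_{w_k}|^p\ge c\,t_k^{-(n-1)(p-2)}d_k^{2-p}\ge c\,t_k^{-n(p-2)}.
$$
In view of (\ref{eq:Points}), this rules out (\ref{eq:Uniform}) for every $\alpha>\alpha_0$.
\end{proof}

\end{document}
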